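\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\hfill$\blacksquare$\medbreak}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{env}}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1 \,|\, #2 \rangle}

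\begin{document}

\title[The $\ca$-envelope of a tensor algebra]{A direct computation of the $\ca$-envelope of a tensor algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Katsoulis and Kribs that $\cenv(\T_{\X}^{+}) = \O_{\X}$ for every $\ca$-correspondence $\X$. The Shilov ideal is computed from the defining relations, with no use of gauge actions, uniqueness theorems, dilations or tails. The gauge invariant uniqueness theorem and the faithfulness of the Fock representation, on which earlier proofs rely, come out as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Katsoulis and Kribs \cite[Theorem 3.7]{KK}, completing work of Muhly and Solel \cite{MS} and of Fowler, Muhly and Raeburn \cite{FMR}, proved that Katsura's Cuntz-Pimsner algebra $\O_{\X}$ is the $\ca$-envelope of the tensor algebra $\T_{\X}^{+}$, for any $\ca$-correspondence $\X$ over a $\ca$-algebra $\A$. Their argument has two halves. First they embed $\T_{\X}^{+}$ in $\O_{\X}$, reducing to faithful correspondences by adding tails \cite{MT}. Then they observe that the Shilov ideal in $\O_{\X}$ is gauge invariant, so that it vanishes by the gauge invariant uniqueness theorem \cite[Theorem 6.4]{Ka}.

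The tails were later removed by Dor-On and Katsoulis \cite{DK} and by Sehnem \cite{Se}, in their work on product systems. The simplest proof that we can assemble from the literature replaces the first half by Sehnem's estimate with the gauge expectation \cite[Proposition 3.1]{Se} and keeps the second half. It still rests on three structure theorems \cite{FR, Ka}: the faithfulness of the Fock representation, the embedding of $\A$ in $\O_{\X}$, and gauge invariant uniqueness. Even in the short treatment of Kakariadis \cite{Kak}, these require a study of the compact operators on the Fock space, a reduction to the fixed point algebra of the gauge action, and an induction over its cores.

In this note we prove the theorem without any of these three results, and without the gauge action. We show directly that the kernel of the quotient map $q : \T_{\X} \to \O_{\X}$ is the largest boundary ideal. Each half of this statement comes from one property of Katsura's ideal $\J_{\X}$. The kernel is a boundary ideal because the norm of $a \in \A$ is attained either in $\A / \J_{\X}$ or on $\X$. It is the largest one because the vacuum expectation sends every ideal that meets $\A$ trivially into $\J_{\X}$. The proof uses only the basic facts recalled in Section 2, and the existence of $\ca$-envelopes is needed only to phrase the conclusion. Ideas taken from earlier work are credited where they are used.

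\section{Preliminaries}

Ideals are closed and two-sided, and $[S]$ is the closed linear span of a set $S$. Maps are applied to matrices entrywise. We refer to \cite{L} for Hilbert modules and their direct sums and tensor products.

Throughout, $\X$ is a \textit{$\ca$-correspondence} over a $\ca$-algebra $\A$, that is, a right Hilbert $\A$-module with a $*$-homomorphism $\phi : \A \to \L(\X)$. We do not assume that $\A$ is unital, or that $\phi$ is injective or non-degenerate. The compact operators $\K(\X)$ are the closed span of the maps $\theta_{\xi, \eta} : \zeta \mapsto \xi \ip{\eta}{\zeta}$, and Katsura's ideal is
\[
\J_{\X} = \phi^{-1}(\K(\X)) \cap (\ker \phi)^{\perp} .
\]

A \textit{representation} of $\X$ in a $\ca$-algebra $\B$ is a $*$-homomorphism $\pi : \A \to \B$ together with a linear map $t : \X \to \B$ such that
\[
t(\xi)^* t(\eta) = \pi(\ip{\xi}{\eta}), \qquad \pi(a) t(\xi) = t(\phi(a) \xi).
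\]
Then $t(\xi) \pi(a) = t(\xi a)$, and $\theta_{\xi, \eta} \mapsto t(\xi) t(\eta)^*$ extends to a $*$-homomorphism $\psi_t : \K(\X) \to \B$ \cite{P, KPW}, which satisfies $\psi_t(k) t(\xi) = t(k \xi)$. The representation is \textit{covariant} if $\pi = \psi_t \circ \phi$ on $\J_{\X}$. The algebras $\T_{\X}$ and $\O_{\X}$ are generated by the universal representation and the universal covariant representation, respectively.

The \textit{Fock space} is $\F = \bigoplus_{n \geq 0} \X^{\otimes n}$, where $\X^{\otimes 0} = \A$. We use the conventions $\xi \otimes a = \xi a$ and $a \otimes \xi = \phi(a) \xi$. The left action of $\A$ on $\F$ and the creation operators $\zeta \mapsto \xi \otimes \zeta$ form a representation of $\X$, and so they define a $*$-homomorphism
\[
\lambda : \T_{\X} \longrightarrow \L(\F).
\]
We do not assume that $\lambda$ is faithful. However, $\A$ acts faithfully on the summand $\A$ of $\F$, so the universal representation is isometric on $\A$ and hence on $\X$. We therefore regard $\A$ and $\X$ as subspaces of $\T_{\X}$, and we write $\psi : \K(\X) \to \T_{\X}$ for the associated $*$-homomorphism.

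\begin{defn}
The \textit{tensor algebra} $\T_{\X}^{+}$ is the closed subalgebra of $\T_{\X}$ generated by $\A$ and $\X$.
\end{defn}

By the universal properties, $\O_{\X} = \T_{\X} / \N$, where $\N$ is the ideal generated by the elements
\[
d_a = a - \psi(\phi(a)), \qquad a \in \J_{\X}.
\]
Let $q$ be the quotient map. Note that $d_a^* = d_{a^*}$ and $d_a \X = \{0\}$. Since the operators in $\lambda(\X)^*$ vanish on the summand $\A$, it follows that
\begin{equation} \label{defect}
\lambda(d_a)(\zeta_0, \zeta_1, \zeta_2, \dots) = (a \zeta_0, 0, 0, \dots).
\end{equation}

A \textit{polynomial} is an element of the dense $*$-subalgebra of $\T_{\X}$ generated by $\A$ and $\X$. By the defining relations, each polynomial is an element of $\A$ plus a finite sum of \textit{words}
\[
\xi_1 \cdots \xi_m \, \eta_1^* \cdots \eta_l^*, \qquad \xi_i, \eta_j \in \X, \quad m + l \geq 1.
\]
Let $\W$ be the closed span of the words. The compression of $\lambda(x)$ to the summand $\A$ is zero if $x$ is a word, and is left multiplication by $x$ if $x \in \A$. By continuity, for every $x \in \T_{\X}$ it is left multiplication by an element $E(x) \in \A$, and
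\[
x - E(x) \in \W .
\]
The map $E$ is the usual \textit{vacuum expectation}. Every word begins with a letter from $\X$ or ends with a letter from $\X^*$. Hence, for $u, v, x \in \T_{\X}$,
\begin{equation} \label{vacuum}
u^* \X = v^* \X = \{0\} \quad \Longrightarrow \quad u^* x v = u^* E(x) v .
\end{equation}

\section{Main Result}

Our first lemma is an algebraic substitute for the Wold decomposition of \cite{MS2}.

\begin{lem} \label{wold}
The $*$-homomorphism $\lambda \oplus q$ is injective on $\T_{\X}$.
\end{lem}

\Prf If $\lambda(x) = 0$, then $E(x^* x) = 0$, and (\ref{vacuum}) gives $d_a^* x^* x d_a = 0$ for all $a \in \J_{\X}$. Thus the ideal $\ker \lambda$ annihilates the generators of $\N$, and so $\ker \lambda \cap \N = \{0\}$.
\bx

Next we embed $\T_{\X}^{+}$ in $\O_{\X}$. As in \cite[Lemma 3.2]{KK}, we move vectors up the Fock space by tensoring on the right. That lemma requires $\phi$ to be injective. We use only its injectivity on $\J_{\X}$, the property behind Katsura's embedding of $\A$ in $\O_{\X}$ \cite[Section 4]{Ka}.

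Let $\F_n = \bigoplus_{j \geq n} \X^{\otimes j}$, and let $\F_n^{(r)}$ be the direct sum of $r$ copies of $\F_n$. For $\xi \in \X$, the map $\zeta \mapsto \zeta \otimes \xi$, applied in each coordinate of $\F^{(r)}$, satisfies
\begin{equation} \label{right}
\ip{\zeta \otimes \xi}{\zeta \otimes \xi} = \ip{\xi}{\phi(\ip{\zeta}{\zeta}) \xi}.
\end{equation}
It is therefore bounded by $\|\xi\|$. It sends $\F_n^{(r)}$ into $\F_{n+1}^{(r)}$, and it commutes with $M_r(\lambda(\T_{\X}^{+}))$ because $\A$ and $\X$ act on the left.

\begin{lem} \label{embed}
The map $q$ is completely isometric on $\T_{\X}^{+}$.
\end{lem}

\Prf Let $y \in M_r(\T_{\X}^{+})$. By Lemma \ref{wold}, it is enough to show that $\|\lambda(y)\| \leq \|y + h\|$ for all $h$ in a dense subset of $M_r(\N)$. We may thus take the entries of $h$ to be finite sums of elements $p\, d_a p'$, with $p, p'$ polynomials and $a \in \J_{\X}$. Put $Y = \lambda(y)$, $H = \lambda(h)$ and $c = \|y + h\|$. By (\ref{defect}), all inner products $\ip{\zeta'}{H \zeta}$ lie in $\J_{\X}$. Also $H$ vanishes on $\F_n^{(r)}$ for large $n$, since then $\lambda(p') \F_n \subseteq \F_1$ for each $p'$ that occurs. Hence the statement
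\begin{equation} \label{level}
\|Y \zeta\| \leq c \quad \text{for all } \zeta \in \F_n^{(r)} \text{ with } \|\zeta\| \leq 1
\end{equation}
holds for large $n$. We need it for $n = 0$.

Assume (\ref{level}) for $n + 1$. Let $\zeta \in \F_n^{(r)}$ with $\|\zeta\| \leq 1$, and put $b = \ip{Y \zeta}{Y \zeta}$. Modulo $\J_{\X}$, this element equals $\ip{(Y + H) \zeta}{(Y + H) \zeta}$, so $\|b + \J_{\X}\| \leq c^2$. By (\ref{right}) and the assumption,
\[
\|\phi(b)\| = \sup_{\|\xi\| \leq 1} \|(Y \zeta) \otimes \xi\|^2 = \sup_{\|\xi\| \leq 1} \|Y (\zeta \otimes \xi)\|^2 \leq c^2 .
\]
Since $\J_{\X} \cap \ker \phi = \{0\}$, the $*$-homomorphism $\A \to (\A / \J_{\X}) \oplus \L(\X)$ is isometric. Therefore $\|b\| \leq c^2$, which is (\ref{level}) for $n$.
\bx

We turn to the ideals of $\T_{\X}$. The next lemma extends an observation of Katsura \cite[Proposition 3.3]{Ka} about the elements of $\A + \psi(\K(\X))$. Kakariadis \cite{Kak} used an approximate unit of $\K(\X)$ to carry that observation to the cores. By cutting down on both sides, we can treat all elements of $\T_{\X}$ at once.

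\begin{lem} \label{constant}
If $\I$ is an ideal of $\T_{\X}$ with $\I \cap \A = \{0\}$, then $E(\I) \subseteq \J_{\X}$.
\end{lem}

\Prf Let $x \in \I$ and $a = E(x)$. If $b \in \ker \phi$, then (\ref{vacuum}) applies with $u = ab$ and $v = b$, and gives
\[
(ab)^* ab = (ab)^* x b \in \I \cap \A = \{0\}.
\]
So $a \in (\ker \phi)^{\perp}$.

Let $(e_i)$ be an approximate unit of positive contractions for $\K(\X)$, and put $u_i = 1 - \psi(e_i)$ in the unitization of $\T_{\X}$. Then $u_i \xi = \xi - e_i \xi \to 0$ for $\xi \in \X$, and hence
\begin{equation} \label{cut}
u_i w u_i \longrightarrow 0 \quad \text{for all } w \in \W .
\end{equation}
For $\xi, \eta \in \X$, the element
\[
\ip{\xi}{(1 - e_i) \phi(a) (1 - e_i) \eta} = \xi^* u_i a u_i \eta
\]
of $\A$ is congruent to $\xi^* u_i (a - x) u_i \eta$ modulo $\I$. The quotient by $\I$ is isometric on $\A$, so taking the supremum over $\|\xi\|, \|\eta\| \leq 1$ yields
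\[
\|(1 - e_i) \phi(a) (1 - e_i)\| \leq \|u_i (a - x) u_i\| \longrightarrow 0 .
\]
The operators on the left differ from $\phi(a)$ by compact operators. Hence $\phi(a) \in \K(\X)$.
\bx

For $n \geq 1$, let $\X^n \subseteq \T_{\X}^{+}$ be the closed span of the products of $n$ elements of $\X$, so that $(\X^n)^* \X^n \subseteq \A$ and $\X^n \A \subseteq \X^n$. Let $\R_n$ be the set of finite rows of norm at most one with entries in $\X^n$.

\begin{lem} \label{rows}
If $\I$ is an ideal of $\T_{\X}$ with $\I \cap \A = \{0\}$, then
\[
\|q(x)\| = \sup_{R \in \R_n} \|q(x R)\|
\]
for all $x \in \I$ and all $n \geq 1$.
\end{lem}

\Prf Let $x \in \I$. By Lemma \ref{constant}, $a = E(x^* x)$ lies in $\J_{\X}$, and
\[
x^* x - d_a = (x^* x - a) + \psi(\phi(a)) \in \W .
\]
So (\ref{cut}) gives $q(u_i x^* x u_i) \to 0$, that is, $q(x \psi(e_i)) \to q(x)$. Now $x \psi(e_i) \in [\I \X \X^*] \subseteq [\I \X^*]$. Thus $q(\I) \subseteq [q(\I) q(\X)^*]$, and by iteration
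\[
q(\I) \subseteq [q(\I) q(\X^n)^*].
\]
An approximate unit $(f_j)$ of the $\ca$-algebra $[\X^n (\X^n)^*]$ satisfies $\eta^* f_j \to \eta^*$ for $\eta \in \X^n$, and so $q(x f_j) \to q(x)$. Consequently, $\|q(x)\|$ is the supremum of $\|q(x f)\|$ over the contractions of the form $f = S T^*$, where $S, T$ are finite rows over $\X^n$. For such an $f$, the row $R = S (T^* T)^{1/2}$ has entries in $\X^n$ and satisfies $R R^* = f f^*$. Hence $R \in \R_n$ and $\|q(x R)\| = \|q(x f)\|$. This proves one inequality, and the other is trivial.
\bx

A \textit{$\ca$-cover} of an operator algebra $\B^{+}$ is a $\ca$-algebra $\B$ generated by a completely isometric copy of the algebra $\B^{+}$. An ideal of $\B$ is a \textit{boundary ideal} if its quotient map is completely isometric on $\B^{+}$. The \textit{$\ca$-envelope} $\cenv(\B^{+})$ is the $\ca$-cover onto which every $\ca$-cover maps by a $*$-homomorphism fixing $\B^{+}$. The notion is due to Arveson \cite{Ar}, and its existence to Hamana \cite{H}. For non-unital $\B^{+}$, it is the $\ca$-algebra generated by $\B^{+}$ in the envelope of the unitization; see \cite{Mey} and \cite[Proposition 4.3.5]{BL}. It is immediate from the definition that the kernel of $\B \to \cenv(\B^{+})$ is the largest boundary ideal of $\B$, the \textit{Shilov ideal}.

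\begin{thm}[Katsoulis and Kribs] \label{main}
For every $\ca$-correspondence $\X$, the ideal $\N$ is the largest boundary ideal for $\T_{\X}^{+}$ in $\T_{\X}$. Hence $\O_{\X}$, with the embedding $q|_{\T_{\X}^{+}}$, is the $\ca$-envelope of $\T_{\X}^{+}$.
\end{thm}

\Prf By Lemma \ref{embed}, $\N$ is a boundary ideal. Let $\I$ be any boundary ideal, with quotient map $\sigma$, and let $x \in \I$. Given a polynomial $p$, choose $n \geq 1$ so that no word of $p$ has more than $n$ starred letters. Then $p \X^n \subseteq \T_{\X}^{+}$, and so for every $R \in \R_n$,
\begin{equation} \label{last}
\|p R\| = \|\sigma(p R)\| = \|\sigma((p - x) R)\| \leq \|p - x\| .
\end{equation}
Hence $\|x R\| \leq 2 \|p - x\|$. As $\I \cap \A = \{0\}$, Lemma \ref{rows} gives $\|q(x)\| \leq 2 \|p - x\|$. The polynomials are dense, so $x \in \N$.
\bx

\begin{rem}
For the disc algebra, the last step is the classical device of making a trigonometric polynomial analytic by multiplying it by $z^n$; for product systems, compare \cite[Section 4]{Se}. In general, multiplication by rows from $\R_n$ does not detect the norm of $\O_{\X}$, and indeed $\X^n$ may be zero. The point of Lemma \ref{rows} is that it does detect the norm on $q(\I)$ whenever $\I \cap \A = \{0\}$.
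\end{rem}

The proof of the theorem is now complete. We close by recovering the three structure theorems mentioned in the introduction. The embedding of $\A$ in $\O_{\X}$ is part of Lemma \ref{embed}. For the other two, let $\gamma$ be the gauge action of $\bbT$ on $\T_{\X}$, so that $\gamma_z$ fixes $\A$ and multiplies $\X$ by $z$.

\begin{cor}[\cite{FR, Ka, Ka2}] \label{gauge}
Every gauge invariant ideal $\I$ of $\T_{\X}$ with $\I \cap \A = \{0\}$ is contained in $\N$. Moreover, $\lambda$ is faithful.
\end{cor}

\Prf Let $\sigma$ be the quotient map by $\I$, let $y \in \I$, and put $x = \int_{\bbT} \gamma_z(y^* y) \, dz \in \I$. Then $x$ is a limit of polynomials $p$ whose words have as many starred as unstarred letters. For such a $p$ and large $n$ we have $p \X^n \subseteq \X^n$. If $R \in \R_n$, then $(p R)^* (p R)$ is a matrix over $\A$, so $\|p R\| = \|\sigma(p R)\|$. Thus (\ref{last}) holds, and $q(x) = 0$ as before. Since $z \mapsto q(\gamma_z(y^* y))$ is positive and continuous, $q(y) = 0$.

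The ideal $\ker \lambda$ meets $\A$ trivially. It is gauge invariant, because the unitary that multiplies each $\X^{\otimes n}$ by $z^n$ conjugates $\lambda$ to $\lambda \circ \gamma_z$. So $\ker \lambda \subseteq \N$, and $\ker \lambda = \{0\}$ by Lemma \ref{wold}.
\bx

For ideals containing $\N$, the first assertion is the gauge invariant uniqueness theorem for $\O_{\X}$. The second shows that Theorem \ref{main} holds equally when the tensor algebra is defined on the Fock space.

\end{document}
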